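# The complex critical exponent of hierarchical Ising models: an elementary proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bleher and Lyubich computed the growth exponent of the second derivative of the free energy of the diamond hierarchical Ising model along almost all hyperbolic geodesics of the low-temperature basin. We give a short proof of their theorem. It rests on the observation that a slight modification of the second derivative is an eigenfunction of the operator of averaging over preimages. The proof needs neither thermodynamic formalism nor ergodic theory, and it gives the exponent as a limit, not only as an upper limit.

## 1. Introduction

The aim of this article is to describe, by elementary means, how the free energy of the Ising model on a diamond hierarchical lattice becomes singular at complex temperatures. Since the work of Lee, Yang and Fisher, phase transitions have been studied through the complex singularities of thermodynamic functions. On a hierarchical lattice the renormalization transformation is a rational map, and Derrida, De Seze, Itzykson and Luck [3, 4] observed that the singularities lie on its Julia set. Bleher and Lyubich [1] determined their typical strength.

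Fix an integer $b\ge2$. The lattice is built from a single bond by repeatedly replacing every bond with $b$ parallel chains of two bonds. With interaction constant $J$ and temperature $T$, its free energy is (see [1])

$$
\mathcal F=-\frac J2-\frac T2F(t),\qquad t=e^{-2J/bT},
$$

where

$$
F=\sum_{n=0}^\infty(2b)^{-n}g\circ f^n,\qquad g(t)=\ln(1+t^b),\qquad f(t)=\frac{4t^b}{(1+t^b)^2},\tag{1.1}
$$

and $f^n$ is the $n$-th iterate of $f$.

The points $0$ and $1$ are superattracting fixed points of $f$. Let $\Omega_0$ be the immediate basin of $0$, and $\Omega$ its closure. There is a conformal map $\phi$ of the open unit disk $\mathbf U$ onto $\Omega_0$ with $\phi(0)=0$ (see §2). The *geodesics* are the curves $r\mapsto\phi(re^{2\pi ix})$. Harmonic measure is the distribution of their endpoints when $x$ is uniform in $[0,1]$, so "almost all geodesics" means Lebesgue almost all $x$. For a point $t$ on a geodesic, let $l(t)$ be the Euclidean length of the part of the geodesic between $t$ and the boundary.

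We prove the main result of [1].

**Theorem.** (i) *The derivative $F'$ extends continuously to $\Omega$.*

(ii) *Let $b>2$. Then $F''$ is unbounded in $\Omega_0$. Almost every geodesic has finite length and, as $t$ tends along it to its endpoint $\tau$,*

$$
\lim_{t\to\tau}\frac{\ln|F''(t)|}{-\ln l(t)}=\alpha,\qquad\text{where }\ \alpha=1-\frac{\ln2}{\ln b}.\tag{1.2}
$$

The same statements about boundary behaviour follow for $\mathcal F=-J/2+JF(t)/(b\ln t)$. Indeed, $0<|t|<1$ on $\partial\Omega_0$ by Lemma 2.1, so every branch of $1/\ln t$ is holomorphic and nonzero near each boundary point.

The proof in [1] constructs a second solution of the functional equation for $F''$ on the natural extension of $f$. It controls this solution by thermodynamic formalism and the ergodic theorem. A separate argument shows that the two solutions differ. That argument uses a natural boundary theorem, linearization at a fixed point, and an induction over all derivatives of $F$. The theorem is stated there with a limit, while the computation yields an upper limit (see formula (6.1) of the arXiv version).

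Later work includes Ishii's study of critical exponents through the measure of maximal entropy [6], Qiao's memoir on Potts models [11], and almost-everywhere critical exponents for the Cayley tree [2]. See [5] for a survey. We are not aware of an earlier simplification of the proof.

The article is arranged as follows.

In §2 we locate the basin and introduce coordinates in it.

In §3 we prove (i) and replace $F''$ by a function $W$ with a simpler functional equation.

In §4, which contains the main idea, we note that averaging $W$ over preimages multiplies it by $b/2$. We deduce that $W$ is large at most points near the boundary.

In §5 we pass from estimates in the mean to individual geodesics and prove (ii). Some remarks are collected in §6.

Beyond basic analysis we use only Böttcher's theorem and Bieberbach's inequality, both stated where they are needed. The letter $C$ and the symbol $O(\cdot)$ involve constants independent of the point under consideration.

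## 2. Dynamics of $f$ in the low-temperature basin

Put

$$
D=t\frac d{dt},\qquad s(t)=\frac{1-t^b}{1+t^b}.
$$

Direct computation gives

$$
s^2=1-f,\qquad Df=bsf,\qquad Ds=-\frac b2f,\qquad Dg=\frac b2(1-s).\tag{2.1}
$$

In particular, the chain rule takes the form

$$
D(v\circ f)=bs\cdot(Dv)\circ f.\tag{2.2}
$$

**Lemma 2.1.** *We have $\Omega\subset\mathbf U$. Moreover, $|s|\le\sqrt2$ and $|1-t^b|\ge1/b$ on $\Omega$.*

**Proof.** If $t^b=e^{i\theta}$, then $f(t)=1/\cos^2(\theta/2)$. So $f$ maps the unit circle into $[1,\infty]$. Hence, if a path starting at $0$ meets the circle, so does its image under $f$, and so do all further images. The images of a compact path in $\Omega_0$ converge uniformly to $0$, and therefore $\Omega_0\subset\mathbf U$.

The set $\Omega$ is forward invariant and does not contain the attracting point $1$. A point of $\Omega$ on the circle would be mapped into $[1,\infty]\cap\Omega=\emptyset$. Thus $\Omega\subset\mathbf U$, and $|s|^2=|1-f|\le2$ on $\Omega$.

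Let $\delta\in(0,1]$ be the minimum of $|1-t^b|$ on $\Omega$. At a point $t$ where it is attained, $|1+t^b|\ge2-\delta\ge1$, so

$$
\delta\le|1-f(t)^b|\le b\,|1-f(t)|=b\,|s(t)|^2\le b\delta^2 .
$$

Hence $\delta\ge1/b$. ∎

By (2.1), the only critical point of $f$ in $\mathbf U$ is $0$. Böttcher's theorem [10, Theorem 9.3] says that if the immediate basin of a superattracting fixed point of local degree $b$ contains no other critical point, then the map on this basin is conformally conjugate to $z^b$ on $\mathbf U$. So there is a conformal map $\phi:\mathbf U\to\Omega_0$ with $f(\phi(z))=\phi(z^b)$. We use it in the form

$$
\Phi(\zeta)=\phi(e^{2\pi i\zeta}),\qquad f(\Phi(\zeta))=\Phi(b\zeta),\qquad \zeta=x+iy,\quad y>0.\tag{2.3}
$$

The geodesics correspond to vertical lines, and the boundary to $y=0$.

From now on, preimages are taken in $\Omega_0$, where $f$ has degree $b$. If $\omega^b=1$, then $f(\omega t)=f(t)$, and so $\omega\Omega_0=\Omega_0$. Thus the preimages of $f(t)$ are exactly the points $\omega t$.

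The collar $\Omega^*=\Phi(\{0<y\le1\})$ is bounded away from $0$ and contains the preimages of its points.

## 3. The first derivative and the functional equation for the second

**Proof of (i).** By (1.1) and (2.2),

$$
DF=\sum_{n=0}^\infty2^{-n}\,(Dg)\circ f^n\prod_{k=0}^{n-1}s\circ f^k .
$$

By Lemma 2.1, the $n$-th term is continuous on $\Omega$ and bounded by $C2^{-n/2}$. So $DF=tF'$ extends continuously to $\Omega$, and hence so does $F'$. ∎

This is the estimate of [1, §3], shortened by means of the identity $s^2=1-f$.

Now define

$$
E=2-\frac2bDF,\qquad \beta(t)=\frac b2(1-t),\qquad W=\beta\,DE-\frac b4\,tE .
$$

The functions $E$ and $\ln|\beta|$ are bounded in $\Omega_0$, and $E(\omega t)=E(t)$ whenever $\omega^b=1$. By (i),

$$
W=-t^2(1-t)F''+O(1).\tag{3.1}
$$

**Lemma 3.1.** *In $\Omega_0$ we have*

$$
E=1+\frac s2\,E\circ f,\tag{3.2}
$$

$$
W=\beta\cdot W\circ f-\frac b4\,tE.\tag{3.3}
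$$

**Proof.** Applying $D$ to $F=g+\frac1{2b}F\circ f$ gives $DF=\frac b2(1-s)+\frac s2(DF)\circ f$, which is (3.2). Applying $D$ to (3.2) gives

$$
DE=\frac b2(1-f)\,(DE)\circ f-\frac b4f\cdot E\circ f=W\circ f .
$$

Substituting this into the definition of $W$ gives (3.3). ∎

## 4. The averaging operator

Let $Lv(t)$ be the mean of a function $v$ over the $b$ preimages of $t$. In other words,

$$
(Lv)(f(t))=\frac1b\sum_{\omega^b=1}v(\omega t).
$$

The preimages of $\Phi(\zeta)$ are the points $\Phi((\zeta+j)/b)$, $0\le j<b$. Therefore

$$
\int_0^1(Lv)(\Phi(x+iy))\,dx=\int_0^1v(\Phi(x+iy/b))\,dx.\tag{4.1}
$$

Replace $t$ by $\omega t$ in (3.3) and average over $\omega$. The functions $W\circ f$ and $E$ do not change, and $\sum\omega=0$. We obtain the key identity

$$
LW=\frac b2\,W.\tag{4.2}
$$

Until the end of §5 we assume $b>2$.

**Lemma 4.1.** *For every $K$ there is an $N\ge1$ such that each $t\in\Omega^*$ has a preimage of order $N$ at which $|W|\ge2K$.*

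**Proof.** Let $M_n$ be the maximum of $|W|$ over the preimages of $t$ of order $n$. By (4.2), $M_{n+1}\ge\frac b2M_n$. So it suffices to bound $M_2$ below by a positive constant independent of $t$.

Let $t_1$ be a preimage of $t$, and $t_2$ a preimage of $t_1$. By (3.2), $|E(t_j)|\ge1/2$ for at least one $j\in\{1,2\}$. For this $j$, equation (3.3) gives

$$
(1+b)M_2\ge\frac b4|t_jE(t_j)|\ge\frac b8\inf_{w\in\Omega^*}|w|>0.\qquad ∎
$$

By (3.1), this already shows that $F''$ is unbounded. Next we show that $|W|$ is large at most points near the boundary. The argument is a drift estimate of the kind familiar for Markov chains [9]. Small negative powers of the coefficient in the functional equation are also used in [1, §6].

For a $1$-periodic function $v$ on the upper half-plane, write

$$
\|v\|_y=\Big(\int_0^1|v(x+iy)|^4\,dx\Big)^{1/4}.
$$

**Lemma 4.2.** *There are $K\ge1$ and $\gamma>0$ such that the function $u=\ln\max(|W|,K)$ satisfies*

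$$
\|e^{-u\circ\Phi}\|_y\le Cy^\gamma,\qquad 0<y\le1.
$$

**Proof.** By Lemma 2.1, and since $b\ge3$,

$$
\prod_{\omega^b=1}|\beta(\omega t)|=\Big(\frac b2\Big)^b|1-t^b|\ge\frac{b^{b-1}}{2^b}\ge\frac98 .
$$

Thus $L\ln|\beta|\ge\frac1b\ln\frac98>0$. As $\kappa\to0$, we have uniformly

$$
L(|\beta|^{-\kappa})=1-\kappa L\ln|\beta|+O(\kappa^2),
$$

so we can fix $\kappa\in(0,1]$ with $\sup L(|\beta|^{-\kappa})<1$. Let $A=\sup|\frac b4tE|$. Fix $K\ge1$ so large that $A/K<\inf|\beta|$ and

$$
\rho:=\sup L\big((|\beta|-A/K)^{-\kappa}\big)<1 .
$$

Take $N$ from Lemma 4.1 and put $h=e^{-\kappa u}$. For $t\in\Omega^*$ there are two cases.

(a) Suppose $|W(t)|\ge K$. By (3.3), every preimage $w$ of $t$ satisfies $|W(w)|\ge(|\beta(w)|-A/K)\,|W(t)|$. Hence $Lh(t)\le\rho h(t)$.

(b) Suppose $|W(t)|<K$. Then $h(t)=K^{-\kappa}=\max h$, so $Lh(t)\le h(t)$. Moreover, $h\le2^{-\kappa}h(t)$ at one of the $b^N$ preimages of order $N$. Hence $L^Nh(t)\le\big(1-b^{-N}(1-2^{-\kappa})\big)h(t)$.

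In both cases $Lh\le h$. Since $L$ preserves inequalities on $\Omega^*$, it follows that $L^Nh\le Lh$ there. Combining the two cases, we get $L^Nh\le\rho_1h$ on $\Omega^*$ with a constant $\rho_1<1$.

By (4.1), the integral $H(y)=\int_0^1h(\Phi(x+iy))\,dx$ then satisfies $H(y/b^N)\le\rho_1H(y)$ for $y\le1$. Since $H\le1$, we get $H(y)\le Cy^{4\gamma}$ for some $\gamma>0$. It remains to note that $e^{-4u}\le h$. ∎

## 5. Asymptotics along almost all geodesics

We begin with two lemmas which do not involve the dynamics. The first is a variant of Cartan's estimate for logarithmic potentials (cf. [7]).

**Lemma 5.1.** *Let $v$ be continuous, subharmonic and $1$-periodic on the upper half-plane, and let $a\in\mathbf R$. If*

$$
\|v-a\ln(1/y)\|_y=O\big(\sqrt{\ln(1/y)}\,\big)\qquad(y\to0),
$$

*then $v(x+iy)/\ln(1/y)\to a$ as $y\to0$ for almost all $x$.*

**Proof.** Let $Q=[0,1]\times[1,2]$ and $Q'=[-1,2]\times[\frac12,3]$. We claim that every continuous subharmonic function $p$ on the half-plane satisfies

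$$
\int_0^1\max_{1\le y\le2}|p(x+iy)|^4\,dx\le C\iint_{Q'}|p|^4\tag{5.1}
$$

with an absolute constant $C$.

By mollifying, we may assume that $p$ is smooth. Put $I=\iint_{Q'}|p|$. Fix a smooth $\chi\ge0$, supported inside $Q'$ and equal to $1$ near $Q$. The measure $\nu$ with density $\chi\Delta p$ is positive, and its mass is $\iint p\,\Delta\chi\le CI$. The function $\chi p$ is the convolution of $\frac1{2\pi}\ln|\cdot|$ with

$$
\Delta(\chi p)=\chi\Delta p+2\nabla\chi\cdot\nabla p+p\,\Delta\chi .
$$

The last two terms are supported away from $Q$. After one integration by parts, they contribute $O(I)$ on $Q$. Since $|x-\operatorname{Re}w|\le|\zeta-w|\le C$ for $\zeta=x+iy\in Q$ and $w\in Q'$, we get

$$
|p(\zeta)|\le CI+\int\big|\ln|x-\operatorname{Re}w|\big|\,d\nu(w),\qquad\zeta\in Q.
$$

The right side does not depend on $y$. By Minkowski's inequality, its norm in $L^4[0,1]$ is at most $CI$. Hölder's inequality now gives (5.1).

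Let $R_n(x)$ be the maximum of $|v(x+iy)-an\ln2|$ over $2^{-n}\le y\le2^{1-n}$. Apply (5.1) to $p(\zeta)=v(2^{-n}(\zeta+j))-an\ln2$ and average over $0\le j<2^n$. This gives

$$
\int_0^1R_n^4\,dx\le C\int_{1/2}^3\|v-an\ln2\|_{2^{-n}\eta}^4\,d\eta=O(n^2).
$$

So $\sum_n(R_n/n)^4$ is integrable, and $R_n/n\to0$ almost everywhere. ∎

The second lemma is a case of Makarov's moment estimates [8]. We include the standard proof.

**Lemma 5.2.** *The function $\lambda=\ln|\Phi'|$ satisfies $\|\lambda\|_y=O(\sqrt{\ln(1/y)}\,)$ as $y\to0$.*

**Proof.** Bieberbach's inequality says that $|\psi''/\psi'|\le4/R$ at the centre of a disk of radius $R$ on which $\psi$ is univalent. For $y\le1$, the map $\Phi$ is univalent in the disk of radius $y/2$ about $x+iy$. Hence $|\nabla\lambda|=|\Phi''/\Phi'|\le8/y$.

Put $m_k(y)=\int_0^1\lambda(x+iy)^k\,dx$. Since $\lambda$ is harmonic and periodic, for $k=2,4$ we have

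$$
m_k''=\int_0^1\Delta(\lambda^k)\,dx=k(k-1)\int_0^1\lambda^{k-2}|\nabla\lambda|^2\,dx\le\frac{Cm_{k-2}}{y^2}.
$$

Taylor's formula at $y=1$ gives $m_k(y)\le C+C\int_y^1m_{k-2}(\eta)\,d\eta/\eta$. As $m_0=1$, we obtain $m_2=O(\ln(1/y))$ and then $m_4=O(\ln^2(1/y))$. ∎

**Proof of (ii).** Let $u$ be the function of Lemma 4.2. For $\zeta=x+iy$ with $y\le1$, put $t_k=\Phi(b^k\zeta)$, so that $t_{k+1}=f(t_k)$. Choose $n$ with $1/b<b^ny\le1$. Then $t_n$ lies in a fixed compact subset of $\Omega_0\setminus\{0\}$, and

$$
n\ln(b/2)=\alpha\ln(1/y)+O(1).
$$

We first compare $u(t_0)$ with the sum $S(\zeta)=\sum_{k=0}^{n-1}\ln|\beta(t_k)|$. Since $e^u=|W|+O(1)$, equation (3.3) gives

$$
e^{u(t_k)}=|\beta(t_k)|\,e^{u(t_{k+1})}+O(1).
$$

Take logarithms, using $|\ln p-\ln q|\le|p-q|(1/p+1/q)$, and sum over $k<n$. As $u(t_n)=O(1)$, we get

$$
|u(t_0)-S(\zeta)|\le C+C\sum_{k=0}^ne^{-u(t_k)}.
$$

The map $x\mapsto b^kx$ preserves Lebesgue measure modulo $1$, so Lemma 4.2 yields

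$$
\|u\circ\Phi-S\|_y\le C+C\sum_{k=0}^n(b^ky)^\gamma=O(1).\tag{5.2}
$$

Next we compute $S$. Put $P=\Phi'/\Phi$. Logarithmic differentiation of (2.3) gives $P(b\zeta)=s(\Phi(\zeta))P(\zeta)$. By (2.1),

$$
1-t_{k+1}=s(t_k)^2=\frac{P(b^{k+1}\zeta)^2}{P(b^k\zeta)^2},
$$

so the sum $\sum_{k=1}^n\ln|1-t_k|$ telescopes. The quantities $\ln|1-t_k|$, $\ln|P(b^n\zeta)|$ and $\ln|\Phi(\zeta)|$ are bounded. Hence

$$
S(\zeta)=\alpha\ln(1/y)-2\lambda(\zeta)+O(1).\tag{5.3}
$$

By (5.2), (5.3) and Lemma 5.2, the subharmonic function $u\circ\Phi$ satisfies the hypothesis of Lemma 5.1 with $a=\alpha$. The function $\lambda$ satisfies it with $a=0$. So for almost all $x$, as $y\to0$,

$$
\max\big(|W(\Phi(x+iy))|,K\big)=y^{-\alpha+o(1)},\qquad|\Phi'(x+iy)|=y^{o(1)}.
$$

Fix such an $x$ and put $t=\Phi(x+iy)$. Since $\alpha>0$, the first relation and (3.1) give $|F''(t)|=y^{-\alpha+o(1)}$. The second relation gives

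$$
l(t)=\int_0^y|\Phi'(x+i\eta)|\,d\eta=y^{1+o(1)}.
$$

Thus the geodesic has finite length, and (1.2) holds. ∎

## 6. Concluding remarks

The difficulty in (ii) is the lower bound. An equation $W=\beta\cdot W\circ f+(\text{bounded term})$ has a bounded solution for some choices of the bounded term, so a specific property of the free energy must enter. In [1] this property is the impossibility of continuing $F$ across $\partial\Omega_0$. Here it is the fact that the bounded term in (3.3) has mean zero over preimages.

Identity (4.2) also gives information for $b=2$, a case not covered by (ii). Write $W\circ\phi=\sum a_kz^k$. Then (4.2) says that $a_{bk}=\frac b2a_k$, and the definition of $W$ gives $a_1=-\frac b2\phi'(0)\ne0$. For $b=2$ all the coefficients $a_{2^n}$ are therefore equal and nonzero, so $\sum|a_k|^2=\infty$. Hence $W$ and $F''$ are unbounded in this case too. We make no claim about the limit (1.2) for $b=2$.
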